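# The dimension of Beffara's exceptional sets without a separation lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beffara associated with a set $A\subset\mathbb C$ a non-intersection exponent $\xi(A)$ and two subsets of the planar Brownian curve, and showed that both subsets have Hausdorff dimension $2-\xi(A)$. We give a short proof that uses no separation lemma and no up-to-constants estimate. The pigeonhole principle gives two scales at which a non-intersecting pair of paths looks almost the same, and the piece between these scales can be repeated indefinitely.

## 1. Introduction

Throughout, $A$ is a non-empty subset of an annulus $\{e^{-L}\le |z|\le e^{L}\}$, where $L\ge1$ is an integer. It need not be closed. This covers all the *nice* sets of [1], which are in addition contained in a wedge of angle less than $2\pi$. Products and inverses of sets are taken pointwise.

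Let $X,Y$ be independent planar Brownian motions, started uniformly on the unit circle and stopped on reaching radius $r$. The exponent $\xi(A)\in[0,\infty]$ is defined by
$$\xi(A)=-\lim_{r\to\infty}\frac{\log\mathbb P(X\cap AY=\varnothing)}{\log r}.$$

Let $(B_t)_{t\in\mathbb R}$ be a two-sided planar Brownian motion. For $v\ge0$ and $h>0$ put
$$X^t(v)=B_{t+v}-B_t,\qquad Y^t(v)=B_{t-v}-B_t,$$
$$Z_t^h=\{X^t(v)/Y^t(v'):\ 0<v,v'\le h,\ Y^t(v')\ne0\}.$$
Beffara's sets of exceptional and strongly exceptional points are
$$\mathcal E_A=\{B_t:\ 0<t<1,\ X^t((0,h])\cap A\,Y^t((0,h])=\varnothing\text{ for some }h>0\},$$
$$\tilde{\mathcal E}_A=\Big\{B_t:\ 0<t<1,\ A\cap\bigcap_{h>0}\overline{Z_t^h}=\varnothing\Big\}.$$
The second set is conformally invariant.

**Theorem** (Beffara [1, §3.3], for nice $A$). *Almost surely, the following hold.*

- *If $\xi(A)\le2$, then $\dim_H\mathcal E_A=\dim_H\tilde{\mathcal E}_A=2-\xi(A)$.*
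- *If $\xi(A)<2$, both sets are non-empty and dense in $B_{[0,1]}$.*
- *If $\xi(A)>2$, both sets are empty.*

### Previous proofs

Lawler [5] treated cut points, the case $A=\{1\}$. Beffara's proof, the only one I know for general $A$, adapts Lawler's method [5, 6]. It proves an extension estimate in wedges, an end-separation lemma and a start-separation lemma. These give $\mathbb P(X\cap AY=\varnothing)\asymp r^{-\xi(A)}$, uniformly over the subsets of a nice set. The uniformity gives continuity of $\xi$. The estimate is then transferred from radii to deterministic times, and the dimension follows from moment estimates and the continuity of $\xi$.

For the classical exponents, Lawler, Schramm and Werner [8] simplified the up-to-constants estimate. They show that most scales are good, extend good configurations through wedges to a standard position, and paste them using extremal distance. Recent dimension results for related sets still go through separation lemmas and up-to-constants estimates [2, 3].

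### What is new

The contribution is the proof. It never moves the paths to a prescribed position, and it needs the non-intersection probability only up to a factor $r^{o(1)}$.

- The three lemmas above and the up-to-constants estimate are replaced by one application of Beurling's estimate (Lemma 2), followed by the pigeonhole principle and Harnack's inequality (Proposition 3).
- The upper bound uses only the fact that Brownian intersections survive small perturbations (Lemma 1).
- Uniformity in $A$, continuity of $\xi$ and the transfer to deterministic times are not needed. Continuity comes out as a corollary (Section 6).
- The wedge hypothesis is not used, and all sets $A$ are treated alike.

We do not reprove the up-to-constants estimate, which in [1] is a step towards the theorem.

The moment method on the time axis is Lawler's [5]. Working with a positive proportion of good scales is an idea from [8]. Obtaining a repeatable piece from a return to the same cell of a finite partition is modelled on Katok's construction of periodic orbits and horseshoes [4].

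### Standard tools

We use the strong Markov property, scaling, polarity of points, Hölder continuity of every order below $1/2$, and the following textbook facts (see [7, 10]). Here $D(z,r)$ is the open disc.

1. **Beurling's estimate.** If $z$ is within distance $r$ of a curve of diameter at least $b$, then Brownian motion from $z$ leaves $D(z,b)$ without hitting the curve with probability at most $C(r/b)^{1/2}$.
2. **Small loops.** Almost surely, every interval $(0,\varepsilon)$ contains a compact subinterval whose Brownian image separates the starting point from infinity.
3. **Harnack's inequality.** If $\varphi\ge0$ is harmonic on $D(z,2\rho)$, then $\varphi\ge\varphi(z)/3$ on $\overline D(z,\rho)$.
4. **The energy method.** If a compact set carries a non-zero finite measure $\mu$ of finite $\beta$-energy $\iint|t-u|^{-\beta}\,d\mu(t)\,d\mu(u)$, its dimension is at least $\beta$.
5. **Kaufman's theorem.** Almost surely, $\dim_H B(S)=2\dim_H S$ for all $S\subset[0,1]$.

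### Reduction to times

Define
$$\mathcal T^-=\{t:\ \text{for some }h>0,\ \operatorname{dist}(A,Z_t^h)>0\text{ and }B_{t+v}\ne B_t\text{ for }0<|v|\le h\},$$
$$\mathcal T^+=\Big\{t:\ A\cap\bigcap_{h>0}Z_t^h=\varnothing\Big\}.$$
The sets of times defining $\mathcal E_A$ and $\tilde{\mathcal E}_A$ both lie between $\mathcal T^-\cap(0,1)$ and $\mathcal T^+\cap(0,1)$. (The condition defining $\mathcal T^+$ is the alternative definition of $\mathcal E_A$ in [1, §3.1], so that version is covered too.) By Kaufman's theorem, it suffices to prove the following, where $\xi=\xi(A)$.

**(Lower)** If $\xi<2$, then almost surely $\dim_H(\mathcal T^-\cap O)\ge1-\xi/2$ for every non-empty open interval $O$.

**(Upper)** Almost surely, $\mathcal T^+\cap(0,1)$ has dimension at most $1-\xi/2$ if $\xi\le2$, and is empty if $\xi>2$.

## 2. The exponent, and stability of intersections

Let $K=\overline A$. *Level $k$* is the circle of radius $e^k$ about $0$. For a path $X$, let $X_k$ be the point where it first hits level $k$. Let $X[k,l]$ be its trace between its first hits of levels $k$ and $l$.

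Under $\mathbb P_{x,y}$, the independent Brownian motions $X,Y$ start from $x,y$. Under $\mathbb P$, they start uniformly on the unit circle. Let $\mathcal F_k$ be generated by both paths up to level $k$. Put
$$E_{k,l}=\{X[k,l]\cap K\,Y[k,l]=\varnothing\},\qquad p_n=\mathbb P(E_{0,n}),\qquad q_n=\sup_{|x|=|y|=1}\mathbb P_{x,y}(E_{0,n}).$$

The Markov property and scaling give $\mathbb P_{x,y}(E_{k,l}\mid\mathcal F_k)\le q_{l-k}$, so $q_{m+n}\le q_mq_n$. Given $\mathcal F_{k-1}$, the Poisson kernel shows that $(X_k,Y_k)$ has density at most $\big(\frac{e+1}{e-1}\big)^2<5$ with respect to the uniform law. Hence, by Fekete's lemma, there is $\xi\in[0,\infty]$ such that
$$p_n\le q_n\le5p_{n-1},\qquad q_n\ge e^{-\xi n},\qquad \lim p_n^{1/n}=\lim q_n^{1/n}=e^{-\xi}.\tag{1}$$

**Lemma 1.** *Let $n\ge1$. Almost surely on the complement of $E_{0,n-1}$, there is $a_0\in K$ such that*
$$(X[0,n]-w)\cap a\,(Y[0,n]-w)\ne\varnothing$$
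*for all $(a,w)$ in a neighbourhood of $(a_0,0)$ in $\mathbb C^2$.*

*Proof.* Condition on $Y$, and stop $X$ when it first meets the compact set $K\,Y[0,n]$. Off $E_{0,n-1}$, this happens strictly before $X$ reaches level $n$. Write the hitting point as $a_0y$ with $a_0\in K$ and $y\in Y[0,n]$, and pick $y'\ne y$ in $Y[0,n]$.

By the small loops property at this stopping time, some compact $\ell\subset X[0,n]$ has $a_0y$ and $a_0y'$ in different components of its complement. These components are open. So for $(a,w)$ near $(a_0,0)$, the connected set $w+a(Y[0,n]-w)$ meets both of them, and therefore meets $\ell$. ∎

Take $w=0$ and $a\in A$ near $a_0$. The lemma shows that, up to null sets,
$$E_{0,n}\subset\{X[0,n]\cap A\,Y[0,n]=\varnothing\}\subset E_{0,n-1}.$$
Thus $\xi(A)$ exists and equals the number $\xi$ in (1).

## 3. A repeatable block

In this section $\xi<\infty$.

### Many levels are clear

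The distance between the future of each path and the obstacle left by the past of the other is measured by
$$\Delta_{k,l}=\min\big\{\operatorname{dist}(X[k,l],K\,Y[0,k]),\ \operatorname{dist}(Y[k,l],K^{-1}X[0,k])\big\}.$$
Given an integer $M$ and $n=mM$, call a level $k\in\{M,2M,\dots,(m-1)M\}$ *clear* if $\Delta_{k,n}\ge e^{k-M}$.

**Lemma 2.** *There is $M$ such that, as $n=mM\to\infty$,*
$$\mathbb P(E_{0,n},\ \text{at least }m/2-1\text{ levels are clear})=e^{-\xi n+o(n)}.$$

*Proof.* Let $M>L+1$. For $1\le j<m$ put
$$D_j=\log^+\big(e^{jM}/\Delta_{jM,(j+1)M}\big).$$
We claim that for $\lambda\ge0$,
$$\mathbb P(E_{0,(j+1)M},\ D_j>\lambda\mid\mathcal F_{jM})\le Ce^{-\lambda/2}q_{M-L-1},\tag{2}$$
where $C$ depends only on $L$.

Rescale so that level $jM$ is the unit circle. The past $\Gamma$ of $Y$ is then a curve of diameter at least $1/2$ in the closed unit disc. Suppose that the continuation of $X$ comes within $e^{-\lambda}$ of $K\Gamma$ before reaching radius $e^M$. At the first such time, $|X|\le e^L+1$, and $X$ is within $e^{-\lambda}$ of a curve $a\Gamma$, $a\in K$, of diameter at least $e^{-L}/2$.

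By Beurling's estimate, $X$ next reaches radius $e^{L+1}$ without hitting $a\Gamma$ with probability at most $Ce^{-\lambda/2}$. From there to radius $e^M$, it must still avoid $K$ times the part of $Y$ between its first hits of radii $e^{L+1}$ and $e^M$. This has conditional probability at most $q_{M-L-1}$. Adding the same bound with $(X,Y,K)$ replaced by $(Y,X,K^{-1})$ proves (2).

Integrating (2), and using $q_M\le q_{M-L-1}$, gives
$$\mathbb E[e^{D_j/4};\,E_{0,(j+1)M}\mid\mathcal F_{jM}]\le(1+C)\,q_{M-L-1}.$$
By (1), we can fix $M$ so large that the right side is at most $e^{-(\xi-1/16)M}$. Successive conditioning and Markov's inequality then give
$$\mathbb P\Big(E_{0,n},\ \sum_jD_j>n/2\Big)\le e^{-n/8}e^{-(\xi-1/16)(n-M)}=o(p_n).$$

If level $jM$ is not clear, then $\Delta_{iM,(i+1)M}<e^{(j-1)M}$ for some $i$ with $j\le i<m$. This means $D_i>(i-j+1)M$. Each $i$ accounts in this way for at most $D_i/M$ values of $j$. So when $\sum_iD_i\le n/2$, at most $m/2$ levels are not clear. ∎

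### The block

Consider an integer $N\ge1$, the radius $R=e^N$, compact sets $U,V$, and arcs $I,J$ of the unit circle of positive length. The sets $U,V$ will contain the pasts of the two paths. For compact $H\subset\mathbb C\setminus\{0\}$, let $G(H)$ be the event that

- **(G1)** $X[0,N]\cap H\,Y[0,N]$, $\ X[0,N]\cap HV$ and $U\cap H\,Y[0,N]$ are all empty;
- **(G2)** $X[0,N]\subset RU$, $\ Y[0,N]\subset RV$, $\ X_N\in RI$ and $Y_N\in RJ$.

Put $K_\eta=K+\overline D(0,\eta)$. Given $\eta\in(0,e^{-L})$ and $T\ge2$, call the pair of paths *good* if $G(K_\eta)$ holds and each path takes a time in $[1/T,T]$ to go from level $0$ to level $N$.

**Proposition 3.** *For every $s>\xi$, one can choose $N,U,V,I,J,\eta,T$ so that*
$$\overline D(0,2/R)\subset U,V\subset\overline D(0,2)\tag{3}$$
*and*
$$g(x,y):=\mathbb P_{x,y}(\text{good})\ge R^{-s}\qquad\text{for all }(x,y)\in I\times J.$$

*Proof.* **Step 1: finitely many types.** Take $M$ from Lemma 2 and put $\rho=e^{-M-L}/8$. Fix a grid of closed squares of diameter $\rho$, and a finite partition of the unit circle into arcs of positive length and diameter at most $\rho$. For a compact set $\Gamma$, let $\Gamma^*$ be the union of the squares that meet its closed $3\rho$-neighbourhood. Then $\Gamma^*$ contains that neighbourhood and lies within distance $4\rho$ of $\Gamma$.

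The *type* of level $k$ is the quadruple $(U,V,I,J)$, where
$$U=(e^{-k}X[0,k])^*,\qquad V=(e^{-k}Y[0,k])^*,$$
and $I,J$ are the arcs containing $e^{-k}X_k$ and $e^{-k}Y_k$. Since $U,V\subset\overline D(0,2)$, the types range over a finite set whose size $\Theta$ does not depend on $k$ or $n$.

If $k$ is clear and has type $(U,V,I,J)$, then, because $e^{-M}-4\rho e^L\ge4\rho$,
$$\operatorname{dist}(e^{-k}X[k,n],KV)\ge4\rho,\qquad \operatorname{dist}(e^{-k}Y[k,n],K^{-1}U)\ge4\rho.\tag{4}$$
The closed $2\rho$-neighbourhoods $I^+,J^+$ of $I,J$ lie within $3\rho$ of $e^{-k}X_k$ and $e^{-k}Y_k$ respectively. Hence
$$I^+\subset U\setminus KV,\qquad J^+\subset V\setminus K^{-1}U.\tag{5}$$

**Step 2: pigeonhole.** For large $n$, on the event of Lemma 2, two clear levels $k<l$ with $l-k\ge n/(3\Theta)$ have the same type. There are at most $n^2\Theta$ choices of the two levels and the type. So for some deterministic choice of $k,l,(U,V,I,J)$, depending on $n$, the event
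$$\Lambda=E_{0,n}\cap\{k\text{ and }l\text{ are clear and have type }(U,V,I,J)\}$$
has probability $e^{-\xi n+o(n)}$. Put $N=l-k$.

Since $\Lambda$ is non-empty, (5) holds. So does (3) once $R\ge1/\rho$, because $e^{-l}X[0,l]$ and $e^{-l}Y[0,l]$ contain points of modulus $e^{-l}\le1/R$.

On $\Lambda$, the paths between levels $k$ and $l$, rescaled by $e^{-k}$, start in $I\times J$ and satisfy $G(K)$. Indeed, (G1) follows from $E_{0,n}$ and (4), and (G2) follows from the type of level $l$. The Markov property at levels $k$ and $l$ gives
$$\mathbb P(\Lambda)\le q_k\cdot\sup_{I\times J}\mathbb P_{x,y}(G(K))\cdot q_{n-l}.$$
By (1), $q_i\le e^{-\xi i+o(n)}$ uniformly in $i\le n$. The supremum is therefore at least $e^{-\xi N-o(n)}$. Since $N\ge n/(3\Theta)$ and $s>\xi$, we can fix a large $n$ and $(x_0,y_0)\in I\times J$ such that
$$\mathbb P_{x_0,y_0}(G(K))>18R^{-s}.\tag{6}$$
Disjoint compact sets are at positive distance, so $G(K_\eta)$ increases to $G(K)$ as $\eta\downarrow0$. Fix $\eta$ so small that (5) and (6) hold with $H=K_\eta$ in place of $K$.

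**Step 3: other starting points.** Fix a path $Y$ satisfying the conditions of $G(H)$ that involve $Y$ alone. The remaining conditions say that $X$ stays in
$$RU\setminus H\,(Y[0,N]\cup V)$$
until it reaches radius $R$, and arrives there in $RI$. The displayed set contains $I^+$, by (3), (5) and $U\cap H\,Y[0,N]=\varnothing$. So the probability of the remaining conditions is a non-negative harmonic function of the starting point of $X$ in $D(x_0,2\rho)$.

Harnack's inequality, integrated over $Y$, gives $\mathbb P_{x,y_0}(G(H))\ge6R^{-s}$ for all $x\in I$. The same argument with the paths exchanged gives $\mathbb P_{x,y}(G(H))\ge2R^{-s}$ on $I\times J$.

Finally, the law of the time from level $0$ to level $N$ does not depend on the starting point. Choose $T$ so that the time constraints fail with probability at most $R^{-s}$. ∎

### Concatenation

Say that a pair of paths is *good at scale $r$* if its pieces between the first hits of radii $r$ and $Rr$ are good after Brownian rescaling by $1/r$. Suppose that a pair is good at each of several scales that are powers of $R$. Then:

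- **(C1)** The union of these pieces of $X$ is disjoint from $K_\eta$ times the union of these pieces of $Y$.
- **(C2)** Both pieces at scale $r$ avoid $D(0,cr)$, where $c=2e^{-L}/R$.

Indeed, (3) gives $U\subset RU$ and $V\subset RV$. By (G2), all the pieces at scales smaller than $r$ therefore lie in $rU$ and $rV$ respectively. Applying (G1) at each scale $r$ proves (C1). For (C2), use (G1) and the fact that $KV$ and $K^{-1}U$ both contain $D(0,c)$.

## 4. Proof of (Lower)

Fix $s\in(\xi,2)$ and $0<\beta<1-s/2$, and take the block of Proposition 3. Constants may depend on these choices.

**First moment.** For $j\ge1$, let $R^{-j}(x,y)$ be the pair of points where $X^t,Y^t$ first hit radius $R^{-j}$. Put $W_j(t)=1/g(x,y)$ if $(x,y)\in I\times J$ and $(X^t,Y^t)$ is good at scale $R^{-j}$. Otherwise put $W_j(t)=0$. Then $W_j(t)\le R^s$. Given the paths up to radius $R^{-j}$, its mean is $\mathbf 1_{\{(x,y)\in I\times J\}}$.

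Let $H_n(t)$ be the event that $X^t,Y^t$ first hit radius $R^{-n}$ by time $R^{-2n}$, at points of $R^{-n}I$ and $R^{-n}J$ respectively. Its probability $c_0>0$ does not depend on $n$ or $t$. For $0\le k\le n$ put
$$f_{n,k}(t)=\mathbf 1_{H_n(t)}\prod_{j=k+1}^nW_j(t),\qquad f_n=f_{n,0}.$$
By (G2), a good piece ends where the next one is required to start. Successive conditioning therefore gives
$$\mathbb Ef_{n,k}(t)=c_0.\tag{7}$$

If $k<n$ and $f_{n,k}(t)>0$, the time $\sigma$ at which either path first hits radius $R^{-k}$ satisfies
$$T^{-1}R^{-2k-2}\le\sigma\le R^{-2n}+T\sum_{j>k}R^{-2j}\le TR^{-2k}.\tag{8}$$
In particular, $f_{n,k}(t)$ is a function of the increments of $B$ on $[t-TR^{-2k},t+TR^{-2k}]$.

**Second moment.** We claim that for distinct $t,u\in[0,1]$,
$$\mathbb E[f_n(t)f_n(u)]\le C|t-u|^{-s/2}.\tag{9}$$
Let $d=|t-u|$, and let $k\ge1$ be the least integer with $TR^{-2k}\le d/2$. Then $R^k\le Cd^{-1/2}$. If $k\ge n$, (9) follows from (7) and $f_n(u)\le R^{sn}$.

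Suppose $k<n$. Then $f_{n,k}(t)$ and $f_{n,k}(u)$ depend on increments over non-overlapping intervals. Their product $\Pi$ thus has mean $c_0^2$, and it is determined by the increments on $[t-2d,t+2d]$.

Let $i$ be the largest integer with $T^{-1}R^{-2i-2}\ge2d$. Then $0<k-i\le C$. If $i\le0$, then $k$ is bounded and $f_n(t)f_n(u)\le C\Pi$, which gives (9).

If $i\ge1$, let $Q$ be the event that both $X^t$ and $Y^t$ take time at least $2d$ to reach radius $R^{-i}$. By (8), $Q$ holds whenever $f_n(t)>0$. Bounding $W_j(u)$ for $j\le k$, and $W_j(t)$ for $i<j\le k$, by $R^s$, we get
$$f_n(t)f_n(u)\le R^{s(2k-i)}\;\Pi\,\mathbf 1_Q\prod_{j=1}^iW_j(t).$$
The variable $\Pi\mathbf 1_Q$ is determined by $X^t,Y^t$ up to radius $R^{-i}$. Given these stopped paths, the last product has mean at most $1$. So the expectation is at most $CR^{sk}$, which proves (9).

**The support.** Put $h=T^{-1}R^{-2}$ and $c_1=c/(R\sqrt T)$. For $n\ge1$, let $S_n$ be the set of $t\in[0,1]$ such that, for all $v,v'\in[R^{-2n},h]$,
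$$|X^t(v)|,\ |Y^t(v)|\ge c_1\sqrt v\qquad\text{and}\qquad \operatorname{dist}\big(X^t(v)/Y^t(v'),A\big)\ge\eta.$$
These sets are compact and decreasing, and $\bigcap_nS_n\subset\mathcal T^-$.

If $t\in[0,1]$ and $f_n(t)>0$, then $t\in S_n$. Indeed, by $H_n(t)$ and (8), at any time $v\in[R^{-2n},h]$ each path is in its piece at some scale $r\in\{R^{-n},\dots,R^{-1}\}$, and $v\le T(Rr)^2$. The two conditions now follow from (C2) and (C1).

**Conclusion.** The measure $\mu_n=f_n(t)\,dt$ on $[0,1]$ is carried by $S_n$. By (7) and (9), its mass has mean $c_0$ and bounded second moment, and its $\beta$-energy has bounded mean. The Paley–Zygmund and Markov inequalities give $p>0$ and $C'<\infty$ such that, for every $n$, with probability at least $p$ the mass is at least $c_0/2$ and the energy is at most $C'$.

With probability at least $p$, this happens for infinitely many $n$. A weak limit along a subsequence of these $n$ is non-zero and is carried by $\bigcap_nS_n$. It has finite $\beta$-energy, by lower semicontinuity. On this event, $\dim_H(\mathcal T^-\cap[0,1])\ge\beta$.

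The event depends only on the increments of $B$ on $[-T,1+T]$. An open interval $O$ contains infinitely many disjoint scaled and translated copies of this interval. The corresponding events are independent and have the same positive probability, so almost surely one of them occurs. Hence $\dim_H(\mathcal T^-\cap O)\ge\beta$ almost surely. Taking all $O$ with rational endpoints, and sequences $s\downarrow\xi$ and $\beta\uparrow1-\xi/2$, proves (Lower). ∎

## 5. Proof of (Upper)

We may assume $\xi>0$. Fix $0<s<\xi$. By (1), we can fix $n$ with $5p_{n-1}<e^{-s(n+1)}$.

Given a finite set $F\subset A$ and $\delta\in(0,1)$, call level $k$ *stable* if, for all $|w|\le\delta e^k$,
$$w\notin X[k,k+n]\qquad\text{and}\qquad (X[k,k+n]-w)\cap F\,(Y[k,k+n]-w)\ne\varnothing.$$
Let $F$ increase to a dense subset of $A$, and let $\delta\downarrow0$. By Lemma 1 and the polarity of $0$, the $\mathbb P$-probability that level $0$ is not stable decreases to a limit at most $p_{n-1}$. Fix $F$ and $\delta$ for which this probability is below $e^{-s(n+1)}/5$.

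Now start both paths from $0$. By the density bound in Section 2,
$$\mathbb P(\text{level }k\text{ is not stable}\mid\mathcal F_{k-1})\le e^{-s(n+1)}.$$
This event belongs to $\mathcal F_{k+n}$. Using every $(n+1)$-th level, we see that $\ell$ given consecutive integer levels contain no stable level with probability at most $e^{-s\ell}$.

Fix $\kappa\in(0,1/2)$ and put $s'=s(1-2\kappa)$. Call a grid time $u\in e^{-2m}\mathbb Z\cap[0,1]$ *$m$-marked* if no integer level in $[-(1-\kappa)m,-\kappa m]$ is stable for $(X^u,Y^u)$. The number $N_m$ of $m$-marked times satisfies
$$\mathbb EN_m\le Ce^{(2-s')m}.\tag{10}$$

**Claim.** *Almost surely, for each $t\in\mathcal T^+\cap(0,1)$ and all large $m$, the grid time $u$ with $u\le t<u+e^{-2m}$ is $m$-marked.*

Since $F$ is finite, there is $h>0$ with $F\cap Z_t^h=\varnothing$. For large $m$, the following two statements hold.

- By Hölder continuity, $|B_v-B_u|\le\delta e^{-(1-\kappa)m}$ whenever $|v-u|\le e^{-2m}$.
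- Since $B$ is constant on no interval, $X^u$ and $Y^u$ reach radius $e^{-\kappa m+n}$ using only the part of $B$ on $[t-h,t+h]$.

Put $w=B_t-B_u$. For every integer $k\in[-(1-\kappa)m,-\kappa m]$, these statements give $|w|\le\delta e^k$ and
$$X^u[k,k+n]-w\subset X^t((0,h]),\qquad Y^u[k,k+n]-w\subset Y^t((0,h]).$$
If $k$ were stable, we would have $X^t(v)=aY^t(v')\ne0$ for some $a\in F$ and $v,v'\in(0,h]$. This contradicts $F\cap Z_t^h=\varnothing$, and the claim follows.

If $\xi>2$, choose $s$ and $\kappa$ so that $s'>2$. By (10) and the Borel–Cantelli lemma, $N_m=0$ for all large $m$. So $\mathcal T^+\cap(0,1)$ is empty.

If $\xi\le2$, take $\beta>1-s'/2$. By (10), $\sum_mN_me^{-2\beta m}<\infty$ almost surely. For every $m_0$, the intervals $[u,u+e^{-2m}]$ with $m\ge m_0$ and $u$ an $m$-marked time cover $\mathcal T^+\cap(0,1)$. This set therefore has dimension at most $\beta$. Letting $s\uparrow\xi$, $\kappa\downarrow0$ and $\beta\downarrow1-\xi/2$ proves (Upper), and with it the theorem. ∎

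## 6. Continuity and pivoting points

The continuity of $\xi$, proved for nice sets in [1, §2], was not used above. It follows from the same ingredients.

**Corollary.** *The map $K\mapsto\xi(K)\in[0,\infty]$ is continuous, in the Hausdorff metric, on the non-empty compact subsets of $\mathbb C\setminus\{0\}$.*

*Proof.* Let $K^{(i)}\to K$. If $s>\xi(K)$, then Proposition 3 and (C1) give $q_{mN}(K_\eta)\ge R^{-sm}$ for all $m$, so $\xi(K_\eta)\le s$. Since $K^{(i)}\subset K_\eta$ for large $i$, we get $\limsup\xi(K^{(i)})\le\xi(K)$.

Conversely, Lemma 1 with $w=0$ and Fatou's lemma give $\limsup_ip_n(K^{(i)})\le p_{n-1}(K)$. By (1),
$$\limsup_i e^{-(n+1)\xi(K^{(i)})}\le5p_{n-1}(K).$$
Taking $(n+1)$-th roots and letting $n\to\infty$ gives $\liminf\xi(K^{(i)})\ge\xi(K)$. ∎

Lawler, Schramm and Werner proved that $\xi(\{1\})=5/4$ [9]. Hence $\xi(\{e^{i\theta}:0\le\theta\le\alpha\})<2$ for small $\alpha>0$. We recover Beffara's conclusion that a planar Brownian path almost surely has local pivoting points of every sufficiently small angle.
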